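# Incongruent Ground States of Spin Glasses on Hyperbolic Lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** A central problem about the Edwards–Anderson spin glass is whether its finite-volume ground states converge or wander among infinitely many incongruent states. We solve this problem for cocompact lattices in hyperbolic space of every dimension $d\ge3$, for products such as a regular tree times $\mathbb Z$, and for Kazhdan groups. On these graphs, every periodic-boundary metastate is non-atomic, two samples from it are incongruent, and the ground states diverge almost surely. Ground states with free boundary conditions have no thermodynamic limit either. The couplings may have any symmetric continuous law. The proof shows that gauge symmetry cannot be broken by a factor of IID. It does not apply to Euclidean lattices.

## 1. Introduction

Let $\Gamma$ be an infinite group with identity $o$ and a finite symmetric generating set $S\not\ni o$. Let $G=(V,E)$ be its Cayley graph, so $V=\Gamma$, the edges are $\{x,xs\}$, and $\Gamma$ acts on the left. Write $|x|$ for the distance from $o$ to $x$. Let $J=(J_e)_{e\in E}$ be independent random variables, called **couplings**, with a common law that is symmetric and has no atoms. Write $\mathbb P$ for the law of $J$. The spin glass of Edwards and Anderson (1975) has the formal Hamiltonian
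$$-\sum_{\{x,y\}\in E}J_{xy}\sigma_x\sigma_y\qquad(\sigma\in\{\pm1\}^V).$$
We identify $\sigma$ with $-\sigma$ and denote the resulting compact space by $\Sigma$. An element of $\Sigma$ is a **ground state** if no change of finitely many spins lowers its energy. On a finite connected graph, the ground state is a.s. unique.

There are two standard ways to pass to infinite volume. For **free boundary conditions**, take the ground state $\sigma^\Lambda$ of the subgraph induced by a finite connected set $\Lambda\subset V$.

For **periodic boundary conditions**, take normal subgroups $N_n$ of finite index such that each $x\ne o$ belongs to only finitely many of them. Choose sets $E_n$ of representatives for the $N_n$-orbits of edges so that each edge lies in $E_n$ for all large $n$. Copy the couplings of $E_n$ to the finite graph $N_n\backslash G$, and let $\sigma^n\in\Sigma$ be the lift of its ground state. A subsequential weak limit $\kappa$ of the laws of $(J,\sigma^n)$ is called a **periodic metastate**. Its conditional law $\kappa_J$ given $J$ is carried by the ground states for $J$. This notion is due to Aizenman and Wehr (1990).

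Failure of the finite-volume ground states to converge is called **chaotic size dependence**, after Newman and Stein (1992). Two configurations $\sigma,\sigma'$ are **incongruent** if the set of edges with $\sigma_x\sigma_y\ne\sigma'_x\sigma'_y$ has positive density. Here this means that an independent simple random walk visits the endpoints of those edges with positive limiting frequency.

On $\mathbb Z^d$, the droplet theory of Fisher and Huse (1986) predicts that $\kappa_J$ is a point mass. Replica symmetry breaking predicts infinitely many incongruent ground states. Deciding between them is Open Question 3 of Newman and Stein (2004), and Chatterjee (2023) describes incongruence as one of the central open problems of the subject. For uniqueness in two dimensions, see Arguin, Damron, Newman and Stein (2010) and Newman and Stein (2025). In higher dimensions, Chatterjee (2023) proved that a small perturbation of $J$ randomizes the relative orientation of distant spins. That is compatible with both predictions.

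On non-amenable graphs, boundary conditions can create many states; for trees, see Chayes, Chayes, Sethna and Thouless (1986) and Bäumler (2019). The existence of many ground states does not settle the question of convergence, however. On a tree, $\sigma^\Lambda$ satisfies every edge, so it converges, and its limit respects all the symmetries of the model. When the quotients $N_n\backslash G$ are expanders, Chatterjee's estimate quickly shows that a periodic metastate is not a point mass. That argument does not cover other quotients or free boundary conditions, and it does not exclude finitely many ground states.

We answer the question for all Cayley graphs of three classes of groups:

- discrete cocompact groups of isometries of hyperbolic space $\mathbb H^d$, where $d\ge3$;
- products $\Gamma_1\times\Gamma_2$ with $\Gamma_1$ non-amenable and $\Gamma_2$ infinite;
- infinite groups with Kazhdan's property (T).

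On these graphs, no rule that respects the symmetries of the model can give positive probability to any single configuration (Theorem 4.1). Consequently, every periodic metastate is non-atomic, two samples from it are incongruent, and there is chaotic size dependence for both kinds of boundary conditions (Corollaries 4.2 and 4.3). The two-state picture fails at every positive temperature too (Corollary 4.4). For example, all of this holds for a regular tree times $\mathbb Z$, and for the three-dimensional cubic lattice in which five cubes, rather than four, meet along each edge.

For the last two classes, the mechanism is the one behind the cocycle superrigidity theorems of Popa (2007, 2008). The hyperbolic case needs a different argument.

## 2. Sparse Factors of IID

Let $(B_x)_{x\in V}$ be independent standard Brownian motions on $[0,1]$, which we call **labels**. A **factor of IID**, or **FIID**, is a measurable $\Gamma$-equivariant function of the labels. Any IID process on the vertices or edges can be realized as an FIID.

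Entropy inequalities show that a sparse FIID subset of a regular tree has average degree at most about 2; see Rahman (2016) and Csóka, Harangi and Virág (2020). To our knowledge, M. Frączyk has announced that sparse FIID subsets of exact groups are nearly hyperfinite. We need a statement of the same kind. We derive it from the drift that Föllmer (1985) associated with a conditioned Brownian motion.

**Lemma 2.1.** *Let $W\subseteq V$ be an FIID set with $\alpha:=\mathbf P[o\in W]\in(0,1/e]$. Then there are FIID probability measures $\mu_x$ on $V$, defined for $x\in W$, such that for every $y\in V$,*
$$\mathbf E\big[\mathbf 1_{\{o,y\in W\}}\|\mu_o-\mu_y\|_1\big]\le\frac{24\,\alpha}{\sqrt{\log(1/\alpha)}}.$$

*Proof.* Let $(\mathcal F_t)$ be the filtration of the labels. For an event $A$ of positive probability, the martingale representation theorem gives
$$M^A_t:=\mathbf P[A\mid\mathcal F_t]=\mathbf P[A]+\sum_{\gamma\in V}\int_0^t h^A_\gamma\,\mathrm dB_\gamma .$$
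On $A$, the continuous martingale $M^A$ a.s. never vanishes, and we put $v^A:=h^A/M^A$. Write $|\cdot|$ for the norm of $\ell^2(V)$ and $\|\cdot\|$ for the norm of $L^2([0,1]\times V)$.

Let $A'\subseteq A$ have positive probability, and put $c:=\mathbf P[A']/\mathbf P[A]$. We use Girsanov's theorem for an absolutely continuous change of measure (Jacod and Shiryaev (2003), Theorem III.3.11). It says that under $\mathbf P[\,\cdot\mid A']$, the drift of $\mathrm dM^A/M^A$ is $\langle v^A,v^{A'}\rangle\,\mathrm dt$ and that of $\mathrm dM^{A'}/M^{A'}$ is $|v^{A'}|^2\,\mathrm dt$. Hence Itô's formula yields
$$\log\frac{M^{A'}_t}{M^A_t}=\log c+L_t+\frac12\int_0^t|v^{A'}-v^A|^2,\tag{2.1}$$
where $L$ is a continuous local martingale under $\mathbf P[\,\cdot\mid A']$ that starts at 0 and has quadratic variation $\int_0^t|v^{A'}-v^A|^2$. The left side of (2.1) is at most 0. Localizing and taking expectations, we obtain
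$$\mathbf E\big[L_1^2\bigm|A'\big]=\mathbf E\big[\|v^{A'}-v^A\|^2\bigm|A'\big]\le2\log(1/c).\tag{2.2}$$

Put $\ell:=\log(1/\alpha)$ and $v^x:=v^{\{x\in W\}}$. Take $A$ to be the whole space and $A':=\{x\in W\}$. Then (2.1) at $t=1$ reads $\|v^x\|^2/2=\ell-L_1$. Since $L_1=0$ a.s. where its quadratic variation vanishes, $v^x\neq0$ a.s. on $\{x\in W\}$. Also, by (2.2) and Chebyshev's inequality,
$$\mathbf P\big[\|v^x\|^2<\ell\bigm|x\in W\big]\le8/\ell.\tag{2.3}$$
Define
$$\mu_x(\gamma):=\|v^x\|^{-2}\int_0^1v^x_\gamma(t)^2\,\mathrm dt .$$
This is equivariant because the martingale representation is unique.

For unit vectors $a,b\in L^2$, we have $\|a^2-b^2\|_1\le2\|a-b\|$. Therefore
$$\|\mu_o-\mu_y\|_1\le4\|v^o-v^y\|/\|v^o\|.$$
Now let $A':=\{o,y\in W\}$ have probability $c\alpha$; we may assume that $c>0$. Apply (2.2) with $A=\{o\in W\}$ and with $A=\{y\in W\}$ to get
$$\mathbf E\big[\mathbf 1_{A'}\|v^o-v^y\|\big]\le2\alpha c\sqrt{2\log(1/c)}\le2\alpha .$$
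Together with (2.3), this bounds the desired expectation by $8\alpha/\sqrt\ell+16\alpha/\ell\le24\alpha/\sqrt\ell$. ∎

We shall compare spin configurations that are defined only up to sign, and several of them at once. Define a **family** of size $m$ to be an FIID multiset of $m$ elements of $\{-1,0,1\}^V/\{\pm1\}$. Its **wall density** and its **correlation function** are
$$w:=\mathbf E\sum_F\sum_{s\in S}|F(o)-F(s)|,\qquad\varphi(x):=\mathbf E\sum_FF(o)F(x),$$
where $F$ runs over the members of the family. Neither depends on the choice of signs. Summing along a geodesic gives
$$\mathbf E\sum_F|F(y)-F(yx)|\le|x|\,w\qquad(x,y\in V).\tag{2.4}$$

Call $G$ **stiff** if for every $m$, there is $\delta>0$ such that every family of size $m$ with $w\le\delta$ and $\varphi(o)\ge1/2$ satisfies $\limsup_{x\to\infty}\varphi(x)>0$.

The next proof is an elementary form of the arguments of Popa (2007, 2008).

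**Proposition 2.2.** *If $\Gamma$ has property (T), or if $\Gamma=\Gamma_1\times\Gamma_2$ with $\Gamma_1$ non-amenable and $\Gamma_2$ infinite, then $G$ is stiff.*

*Proof.* Suppose first that $\Gamma$ has property (T). Since $\varphi(x^{-1}y)=\mathbf E\sum_FF(x)F(y)$, the function $\varphi$ is positive definite. Thus $\varphi(x)=\langle\pi(x)\xi,\xi\rangle$ for some unitary representation $\pi$ and vector $\xi$. Let $\xi^\perp$ be the component of $\xi$ orthogonal to the invariant vectors. Property (T) provides a constant $C=C(G)$ such that
$$\|\xi^\perp\|^2\le C\sum_{s\in S}\|\pi(s)\xi-\xi\|^2\le2Cw.$$
Hence $\varphi(x)\ge\varphi(o)-2\|\xi^\perp\|^2\ge\varphi(o)-4Cw$ for all $x$.

Now let $\Gamma=\Gamma_1\times\Gamma_2$. The action of $\Gamma_1$ on the labels is a Bernoulli shift of a non-amenable group, so it has a spectral gap (see Kechris and Tsankov (2008)). That is, there are a finite set $Q\subset\Gamma_1$ and a constant $C$ such that
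$$\operatorname{Var}U\le C\sum_{a\in Q}\mathbf E\big[(U-U\circ a^{-1})^2\big]$$
for every square-integrable function $U$ of the labels.

For $z\in\Gamma_2$, put $U_z:=\sum_FF(o)F(z)$. This is an integer in $[-m,m]$ with mean $\varphi(z)$. If $a\in\Gamma_1$, then $az=za$, so $U_z\circ a^{-1}=\sum_FF(a)F(za)$. By (2.4),
$$\mathbf E|U_z-U_z\circ a^{-1}|\le2|a|w.$$
Therefore $\operatorname{Var}U_z\le4Cmw\sum_{a\in Q}|a|$, uniformly in $z$. If $w$ is small, it follows that each $\varphi(z)$ is within $1/4$ of an integer.

On the other hand, (2.4) gives $|\varphi(z)-\varphi(zb)|\le|b|w$. If $w$ is small, this is less than $1/2$ for every $b$ in a fixed finite generating set of $\Gamma_2$. Thus the integer nearest to $\varphi(z)$ does not depend on $z$. Since $\varphi(o)\ge1/2$, that integer is positive, whence $\varphi\ge3/4$ on the infinite set $\Gamma_2$. ∎

## 3. Walls in Hyperbolic Space

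To treat hyperbolic lattices, we use Lemma 2.1 to cut a sparse wall into pieces with small total boundary, and then erase each piece. The erasing is done by integrating along the geodesics that issue from a point at infinity. This device is standard in $L^p$-cohomology; see Pansu (2008). It is the only place where the dimension enters.

**Lemma 3.1.** *Let $d\ge3$. There is a linear map $T$ from integrable 1-forms on $\mathbb H^d$ to integrable functions with the following property. If $\omega$ is smooth and both $\omega$ and $\mathrm d\omega$ are integrable, then $T\omega\in W^{1,1}$ and*
$$\|T\omega\|_1\le\frac{\|\omega\|_1}{d-1},\qquad\|\omega-\mathrm dT\omega\|_1\le\frac{\|\mathrm d\omega\|_1}{d-2}.$$

*Proof.* Use upper half-space coordinates $(z,y)\in\mathbb R^{d-1}\times(0,\infty)$, and let $|\cdot|_e$ denote Euclidean norms. The hyperbolic $L^1$-norm of a $k$-form $\lambda$ is $\int|\lambda|_e\,y^{k-d}\,\mathrm dz\,\mathrm dy$. Put
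$$T\omega(z,y):=\int_0^y\omega_{(z,t)}(\partial_y)\,\mathrm dt .$$
The first bound follows from Fubini's theorem and $\int_t^\infty y^{-d}\,\mathrm dy=t^{1-d}/(d-1)$.

Suppose that $\omega$ has compact support. Then $\omega-\mathrm dT\omega$ vanishes on $\partial_y$, and its value on $\partial_{z_i}$ is $\int_0^y\mathrm d\omega_{(z,t)}(\partial_y,\partial_{z_i})\,\mathrm dt$. Hence
$$|\omega-\mathrm dT\omega|_e(z,y)\le\int_0^y|\mathrm d\omega|_e(z,t)\,\mathrm dt.$$
The second bound now follows from $\int_t^\infty y^{1-d}\,\mathrm dy=t^{2-d}/(d-2)$.

In general, multiply $\omega$ by smooth cutoff functions that increase to 1 and whose gradients tend uniformly to 0. The resulting forms $\omega_n$ satisfy $\omega_n\to\omega$ and $\mathrm d\omega_n\to\mathrm d\omega$ in $L^1$. By the two bounds, $T\omega_n$ is Cauchy in $W^{1,1}$ with limit $T\omega$, and the bounds pass to the limit. ∎

**Theorem 3.2.** *If $\Gamma$ is a discrete cocompact group of isometries of $\mathbb H^d$ with $d\ge3$, then $G$ is stiff.*

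*Proof.* Fix $m$. Fix also a smooth compactly supported function $\rho\ge0$ whose translates $\rho_x:=\rho\circ x^{-1}$, $x\in\Gamma$, sum to 1. The letter $C$ denotes constants that depend only on $m$, $G$ and $\rho$.

We claim that if a family of size $m$ has sufficiently small wall density $w$, then each member $F$ can be replaced by some $F'$ so that the $F'$ form a family with
$$w'\le w/2\qquad\text{and}\qquad\mathbf E\sum_F|F'(o)-F(o)|\le Cw.\tag{3.1}$$
Assume this for the moment, and iterate it. We obtain families with wall densities $w_n\le2^{-n}w$ and correlation functions satisfying $\sup_x|\varphi_n(x)-\varphi(x)|\le4Cw$. By (2.4), $\varphi_n(x)\ge\varphi_n(o)-|x|w_n$. Letting $n\to\infty$ gives $\varphi(x)\ge\varphi(o)-8Cw$ for every $x$, which implies the theorem.

To prove the claim, we may assume that $w>0$. Let $R\supseteq S$ be a finite set that contains every $y$ for which $\operatorname{supp}\rho_y$ meets $\operatorname{supp}\rho_o$. Put
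$$W:=\{x:\text{ some member }F\text{ is not constant on }xR\}.$$
By (2.4), its density satisfies $0<\alpha\le Cw$. Let $\mu_x$ be the measures of Lemma 2.1, and put $\ell:=\log(1/\alpha)$.

For a member $F$ and $\gamma\in\Gamma$, define
$$\bar F:=\sum_xF(x)\rho_x,\qquad\chi_\gamma:=\sum_{x\in W}\mu_x(\gamma)\rho_x,\qquad\omega_\gamma:=\chi_\gamma\,\mathrm d\bar F.$$
If $\mathrm d\bar F$ does not vanish at a point $p$, then every $x$ with $p\in\operatorname{supp}\rho_x$ belongs to $W$. Thus $\sum_\gamma\chi_\gamma(p)=1$ at such points, and so $\sum_\gamma\omega_\gamma=\mathrm d\bar F$ everywhere. If such a point lies in $\operatorname{supp}\rho_o$, then because $\sum_y\mathrm d\rho_y=0$,
$$\mathrm d\chi_\gamma(p)=\sum_{y\in R\cap W}\big(\mu_y(\gamma)-\mu_o(\gamma)\big)\,\mathrm d\rho_y(p).$$
Since $\mathrm d\omega_\gamma=\mathrm d\chi_\gamma\wedge\mathrm d\bar F$ and $|\mathrm d\bar F|\le C$, we have on $\operatorname{supp}\rho_o$ that
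$$\sum_\gamma|\omega_\gamma|\le C\,\mathbf 1_{\{o\in W\}},\qquad\sum_\gamma|\mathrm d\omega_\gamma|\le C\sum_{y\in R}\mathbf 1_{\{o,y\in W\}}\|\mu_o-\mu_y\|_1.\tag{3.2}$$

We use the following form of the Mass-Transport Principle. If $(h_\gamma)_{\gamma\in\Gamma}$ is an equivariant collection of non-negative random functions on $\mathbb H^d$, then
$$\mathbf E\int h_o=\sum_x\mathbf E\int\rho_xh_o=\sum_x\mathbf E\int\rho_oh_{x^{-1}}=\mathbf E\int\rho_o\sum_\gamma h_\gamma.\tag{3.3}$$
From (3.2), (3.3) and Lemma 2.1, we get
$$\mathbf E\sum_F\|\omega_o\|_1\le C\alpha,\qquad\mathbf E\sum_F\|\mathrm d\omega_o\|_1\le C\alpha/\sqrt\ell.$$
In particular, Lemma 3.1 applies a.s. to every $\omega_\gamma$.

Let $T_\gamma$ be the operator $T$ transported by the isometry $\gamma$, and put $f_\gamma:=T_\gamma\omega_\gamma$. By Lemma 3.1 and (3.3) again,
$$\mathbf E\int\rho_o\sum_F\sum_\gamma|f_\gamma|\le C\alpha,\qquad\mathbf E\int\rho_o\sum_F\sum_\gamma|\omega_\gamma-\mathrm df_\gamma|\le C\alpha/\sqrt\ell.$$
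By invariance, the same bounds hold with any $\rho_x$ in place of $\rho_o$. Hence the series
$$\tilde F:=\bar F-\sum_\gamma f_\gamma$$
converges a.s. in $W^{1,1}_{\rm loc}$, and $\mathrm d\tilde F=\sum_\gamma(\omega_\gamma-\mathrm df_\gamma)$. Let $K$ be a ball that contains $\operatorname{supp}\rho_x$ for all $x\in S\cup\{o\}$. Only finitely many $\rho_x$ are non-zero on $K$, so
$$\mathbf E\sum_F\int_K|\tilde F-\bar F|\le C\alpha,\qquad\mathbf E\sum_F\int_K|\mathrm d\tilde F|\le C\alpha/\sqrt\ell.\tag{3.4}$$

We now return to the graph. Put $H(x):=\int\rho_x\tilde F\big/\int\rho$. The Poincaré inequality on $K$ gives $|H(o)-H(s)|\le C\int_K|\mathrm d\tilde F|$ for $s\in S$. If $o\notin W$, then $\bar F=F(o)$ on $\operatorname{supp}\rho_o$; thus in all cases,
$$|H(o)-F(o)|\le C\int_K|\tilde F-\bar F|+2\cdot\mathbf 1_{\{o\in W\}}.$$

For $\theta\in[1/4,3/4]$, write $[a]_\theta:=\operatorname{sgn}(a)\mathbf 1_{\{|a|>\theta\}}$. For real $a,b$ and $j\in\{-1,0,1\}$,
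$$\int_{1/4}^{3/4}\big|[a]_\theta-[b]_\theta\big|\,\mathrm d\theta\le|a-b|,\qquad\big|[a]_\theta-j\big|\le8|a-j|.$$
By (3.4), there is therefore a deterministic $\theta$ for which the functions $F':=[H]_\theta$ satisfy
$$w'\le C\alpha/\sqrt\ell,\qquad\mathbf E\sum_F|F'(o)-F(o)|\le C\alpha.$$
Replacing $F$ by $-F$ replaces $F'$ by $-F'$, and every step is equivariant, so the $F'$ form a family. Since $\alpha\le Cw$, we obtain (3.1) when $w$ is small. ∎

## 4. Gauge Symmetry and Metastates

A **gauge transformation** is a function $g\colon V\to\{\pm1\}$ that equals 1 outside a finite set. It acts by
$$(gJ)_{xy}:=g_xg_yJ_{xy},\qquad(g\sigma)_x:=g_x\sigma_x.$$
This action preserves both $\mathbb P$ and the Hamiltonian. Call a probability measure $\kappa$ on $\mathbb R^E\times\Sigma$ **symmetric** if its first marginal is $\mathbb P$ and it is invariant under $\Gamma$ and under all gauge transformations. As before, $\kappa_J$ denotes the conditional law of $\sigma$ given $J$.

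The next theorem does not assume that $\kappa$ is carried by ground states. Its proof plays stiffness against the decay estimate (4.1). For a single finite-volume ground state with Gaussian couplings, that estimate and its Fourier-analytic proof are due to Chatterjee (2023). The idea that a configuration defined only up to a global symmetry carries a cohomological obstruction appears in Popa (2006).

**Theorem 4.1.** *Suppose that $G$ is stiff, as it is for each of the three classes of groups in Section 1. If $\kappa$ is symmetric, then $\kappa_J$ has no atoms for $\mathbb P$-a.e. $J$. Moreover, two conditionally independent samples from $\kappa_J$ are a.s. incongruent.*

*Proof.* Write $\epsilon_e:=\operatorname{sgn}J_e$. Encode $\sigma$ by its **pattern** $\eta\in\{\pm1\}^E$, where $\eta_{xy}:=\epsilon_{xy}\sigma_x\sigma_y$. Given $J$, the pattern determines $\sigma\in\Sigma$. A gauge transformation applied to both $J$ and $\sigma$ leaves the pattern unchanged.

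The action of $\Gamma$ on $(\mathbb R^E,\mathbb P)$ is ergodic, so the largest mass of an atom of $\kappa_J$ is a.s. constant. Suppose that it is positive. Let $\mathcal A(J)$ be the set of patterns of the atoms of largest mass. Its size is a.s. a finite constant $k\ge1$. By symmetry of $\kappa$,
$$\mathcal A(\gamma J)=\gamma\mathcal A(J)\quad\text{and}\quad\mathcal A(gJ)=\mathcal A(J)\quad\text{a.s.}$$
for every $\gamma\in\Gamma$ and every gauge transformation $g$.

Let $0<p<1$, and obtain $J'$ from $J$ by reversing each sign independently with probability $p/2$. Realize the pair $(J,J')$ as an FIID. Let $E(x,r)$ be the set of edges with both endpoints within distance $r$ of $x$, where $r\ge2$. For $\eta\in\mathcal A(J)$ and $\eta'\in\mathcal A(J')$, with corresponding configurations $\sigma$ and $\sigma'$, put
$$F_{\eta,\eta'}(x):=\sigma_x\sigma'_x\,\mathbf 1_{\{\eta=\eta'\text{ on }E(x,r)\}}.$$
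These functions are defined up to sign and form a family of size $k^2$.

We first show that its wall density can be made arbitrarily small. Consider the event that

1. the elements of $\mathcal A(J)$ have distinct restrictions to $E(o,r-1)$;
2. $\mathcal A(J)$ and $\mathcal A(J')$ have the same set of restrictions to $E(o,r+1)$;
3. $J=J'$ on the edges at $o$.

The first condition has probability tending to 1 as $r\to\infty$. For fixed $r$, the other two have probability tending to 1 as $p\to0$, because a finite-valued measurable function of $J$ can be approximated in probability by functions of finitely many couplings.

On this event, agreement on $E(o,r+1)$ is a bijection between $\mathcal A(J)$ and $\mathcal A(J')$. Note that $E(o,r-1)\subseteq E(s,r)\subseteq E(o,r+1)$ for $s\in S\cup\{o\}$. Thus a matched pair has $F_{\eta,\eta'}(o)=F_{\eta,\eta'}(s)\ne0$ for all $s\in S$, whereas an unmatched pair has $F_{\eta,\eta'}=0$ on $S\cup\{o\}$. Consequently, for every $\delta>0$ we can choose $r$ and then $p$ so that $w\le\delta$ and $\varphi(o)\ge1/2$.

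Next we show that, whatever $r$ and $p$ are,
$$\varphi(x)\le k^2(1-p)^{|x|}.\tag{4.1}$$
Let $x\ne o$. For $a\in\{\pm1\}^{E(o,r)}$ and $b\in\{\pm1\}^{E(x,r)}$, put
$$c_{a,b}(J):=\sum_{\eta\in\mathcal A(J)}\sigma_o\sigma_x\,\mathbf 1_{\{\eta=a\text{ on }E(o,r),\ \eta=b\text{ on }E(x,r)\}}.$$
Then
$$\varphi(x)=\sum_{a,b}\mathbf E\big[c_{a,b}(J)c_{a,b}(J')\big]\qquad\text{and}\qquad\sum_{a,b}c_{a,b}^2\le k^2.$$
Each $c=c_{a,b}$ satisfies $c(gJ)=g_og_x\,c(J)$ a.s. The signs $\epsilon_e$ are uniform and independent of each other and of $|J|:=(|J_e|)_{e\in E}$. So there is an orthogonal expansion
$$c=\sum_{D}\hat c_D(|J|)\prod_{e\in D}\epsilon_e$$
over finite sets $D\subset E$.

Taking $g$ to be $-1$ at a single vertex, we see that $\hat c_D=0$ unless $o$ and $x$ are exactly the vertices of odd degree in $D$. Such a set $D$ contains a path from $o$ to $x$, so $|D|\ge|x|$. Therefore
$$\mathbf E\big[c(J)c(J')\big]=\sum_D(1-p)^{|D|}\,\mathbf E\big[\hat c_D^2\big]\le(1-p)^{|x|}\,\mathbf E\big[c^2\big].$$
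Summing over $a$ and $b$ proves (4.1). This contradicts stiffness, so $\kappa_J$ has no atoms.

Finally, let $\sigma$ and $\sigma'$ be conditionally independent samples from $\kappa_J$. Let $Z$ be the set of endpoints of the edges with $\sigma_x\sigma_y\ne\sigma'_x\sigma'_y$. Its law is $\Gamma$-invariant, and $Z\neq\emptyset$ a.s. by what we just proved. By the random ergodic theorem of Kakutani (1951), simple random walk visits $Z$ with limiting frequency $\mathbf P[o\in Z\mid\mathcal I]$, where $\mathcal I$ is the $\Gamma$-invariant $\sigma$-field of $Z$. On the invariant event where this vanishes, $Z$ is a.s. empty. Hence the frequency is a.s. positive. ∎

We now apply this to finite-volume ground states. No expansion of the quotients is assumed.

**Corollary 4.2.** *Let $G$ be stiff, and take any sequence of periodic boundary conditions. For every periodic metastate $\kappa$ and a.e. $J$, the measure $\kappa_J$ gives mass 0 to every countable set of ground states, and two independent samples from it are a.s. incongruent. Furthermore, the sequence $\sigma^n$ diverges a.s.*

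*Proof.* Let $J^n$ be the $N_n$-periodic extension of the couplings on $E_n$. Since $J^n\to J$ pointwise, $\kappa$ is also a subsequential limit of the laws of $(J^n,\sigma^n)$. These laws are $\Gamma$-invariant because $N_n$ is normal. Given a gauge transformation $g$, they are also invariant under its periodic version $x\mapsto\prod_{h\in N_n}g_{hx}$, which converges pointwise to $g$. Thus $\kappa$ is symmetric, and Theorem 4.1 applies.

Periodic metastates exist by tightness. Since the first marginal is fixed,
$$\mathbf E\big[f(J)h(\sigma^n)\big]\to\int f(J)h(\sigma)\,\mathrm d\kappa$$
along the corresponding subsequence for all bounded measurable $f$ and continuous $h$. Hence $\kappa_J$ is a point mass for a.e. $J$ for which $\sigma^n$ converges. Such $J$ therefore form a null set. ∎

**Corollary 4.3.** *If $G$ is stiff, then there is a deterministic increasing sequence of finite connected sets with union $V$ along which the ground states with free boundary conditions diverge a.s.*

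*Proof.* For $e=\{x,y\}$, write $\sigma_e:=\sigma_x\sigma_y$. Direct the finite connected sets by inclusion. Suppose that for every $e$, the net $(\sigma^\Lambda_e)_\Lambda$ were Cauchy in probability. The limits would define a measurable map $J\mapsto\sigma(J)\in\Sigma$ that commutes a.s. with $\Gamma$ and with gauge transformations. The law of $(J,\sigma(J))$ would then contradict Theorem 4.1.

Thus there are an edge $e$, a number $c>0$, and finite connected sets $\Lambda_k,\Lambda_k'$ containing the ball of radius $k$ such that the events
$$D_k:=\big\{\sigma_e^{\Lambda_k}\ne\sigma_e^{\Lambda'_k}\big\}$$
have probability at least $c$. By comparing both sets with their union and halving $c$, we may assume that $\Lambda_k\subset\Lambda'_k$.

Pass to a subsequence along which $\mathbf 1_{D_k}$ converges weakly in $L^2$ to some $h$. Then $\mathbf E h\ge c$. Along every further subsequence, almost every point of $\{h>0\}$ lies in infinitely many $D_k$, since $h$ has integral 0 over any set that is disjoint from all but finitely many of them.

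Let $(\gamma_i)$ list each element of $\Gamma$ infinitely often. Choose $k_1<k_2<\cdots$ growing so fast that
$$\gamma_1\Lambda_{k_1}\subset\gamma_1\Lambda'_{k_1}\subset\gamma_2\Lambda_{k_2}\subset\gamma_2\Lambda'_{k_2}\subset\cdots$$
and the union is $V$. Along this sequence, $\sigma^\Lambda_{\gamma e}$ diverges a.e. on $\gamma\{h>0\}$. By ergodicity, the union of these events over $\gamma$ has probability 1. ∎

At positive temperature, the droplet theory predicts an equal mixture of two pure states with opposite non-zero magnetizations. This is excluded as well. The invariance assumed below holds for subsequential limits in law with periodic boundary conditions, by the proof of Corollary 4.2.

**Corollary 4.4.** *Let $G$ be stiff. Let $\nu_J$ be Gibbs measures on $\{\pm1\}^V$ at any fixed temperature such that $\mathbb P(\mathrm dJ)\,\nu_J(\mathrm d\sigma)$ is invariant under $\Gamma$ and under gauge transformations. Then for a.e. $J$, no pure state whose magnetization is non-zero at some vertex has positive weight in $\nu_J$.*

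*Proof.* Sample $\sigma$ from $\nu_J$, and let $m_x$ be the conditional expectation of $\sigma_x$ given the tail $\sigma$-field. Thus $m$ is the magnetization of a pure state drawn from the extremal decomposition of $\nu_J$. By ergodicity, $\mathbf P[m\not\equiv0\mid J]$ is constant. We may assume that it is positive and condition on $m\not\equiv0$, which does not change the law of $J$.

Enumerate the words in $S$. Given $x$, follow the first word that leads from $x$ to a vertex $y$ with $m_y\ne0$. Let $\hat\sigma_x$ be $\operatorname{sgn}m_y$ times the product of the $\epsilon_e$ along that path. The law of $(J,\hat\sigma)$ is symmetric. A pure state as in the statement would give $\hat\sigma$ an atom conditionally on $J$, contrary to Theorem 4.1. ∎

Some hypothesis on $G$ is necessary. If $G$ has a spanning tree that is an equivariant function of $|J|$, then the configuration that satisfies every edge of that tree defines a symmetric measure whose conditional laws are point masses. Such trees exist for $\mathbb Z^d$, so this method cannot decide the Euclidean problem. They also exist for regular tessellations of the hyperbolic plane, where one can use the free minimal spanning forest (see Lyons, Peres and Schramm (2006)). Thus Theorems 3.2 and 4.1 do not extend to $\mathbb H^2$. The configurations obtained in this way need not be ground states, however.

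**Question 4.5.** *On a regular tessellation of $\mathbb H^2$, do the ground states with free boundary conditions converge?*

**Question 4.6.** *Can the sets in Corollary 4.3 be taken to be the balls about $o$?*
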